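# Induced $Q_2$-free families and matroid constructions in the Boolean lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $ex^*(n,Q_2)$ be the largest size of a family of subsets of $[n]$ with no four members $A\subset B,B'\subset C$ such that $B$ and $B'$ are incomparable, and let $N=\binom n{\lfloor n/2\rfloor}$. We prove that $ex^*(n,Q_2)\le 2.15471N+o(N)$. The previous upper bound was about $2.58N$, and a recent construction of Tompkins over the field of order four gives $2.14790N$ from below. His construction makes sense for an arbitrary matroid. We also solve the resulting extremal problem: the maximum over all matroids is $\big(2+\frac{29}{135}\prod_{i\ge1}(1-4^{-i})\big)N+o(N)$.

## 1 Introduction

Let $Q_n$ denote the lattice of subsets of $[n]$. A family $\mathcal F\subseteq Q_n$ contains a poset $P$ if there is an injection $f:P\to\mathcal F$ such that $x\le y$ implies $f(x)\subseteq f(y)$. The copy is *induced* if the converse implication also holds. We write $ex(n,P)$ for the largest size of a family with no copy of $P$, and $ex^*(n,P)$ for the largest size of a family with no induced copy. Thus $ex(n,P)\le ex^*(n,P)$. Throughout, $N=\binom n{\lfloor n/2\rfloor}$.

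Sperner [19] and Erdős [9] determined these functions for chains. Bukh [5] found the asymptotics of $ex(n,P)$ when the diagram of $P$ is a tree. The induced problem was introduced by Carroll and Katona [6] and solved asymptotically for trees by Boehnlein and Jiang [3]. It is usually harder, because the family may contain arbitrarily long chains. Even the estimate $ex^*(n,P)=O(N)$, immediate for $ex(n,P)$, is a theorem of Methuku and Pálvölgyi [18].

The smallest unresolved poset is the diamond $Q_2$. Axenovich, Manske and Martin [1] proved that $ex(n,Q_2)\le2.283261N+o(N)$. The constant was lowered to $25/11$ by Griggs, Li and Lu [10], to $2.25$ by Kramer, Martin and Young [13], and to $2.20711$ by Grósz, Methuku and Tompkins [11]. For families in three layers, the constant $2.20711$ of [1] was lowered to $1+2/\sqrt3$ by Manske and Shen [17] and to $2.15121$ by Balogh, Hu, Lidický and Liu [2]. For the induced diamond, the best upper bound we know of is that of Lu and Milans [15], about $2.58N$.

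The answer to both diamond problems was expected to be $2N+o(N)$. Tompkins [20] disproved this by linear algebra, following an approach of Ellis, Ivan and Leader [8]. He showed that
$$ex(n,Q_2)\ge(2+\lambda)N-o(N),\qquad \lambda=\frac{29}{135}\prod_{i\ge1}(1-4^{-i})=0.147908\ldots$$
Our first result brings the upper bound for the induced problem within $0.007N$ of this.

**Theorem 1.** *If $\mathcal F\subseteq Q_n$ has no induced copy of $Q_2$, then $|\mathcal F|\le(1+2/\sqrt3)N+o(N)$. Consequently,*
$$2.14790N-o(N)\le ex^*(n,Q_2)\le2.15471N+o(N).$$

For a matroid $M$ of rank $k$ on $[n]$, let $\mathcal F(M)$ consist of

- the independent sets of size $k-1$,
- the dependent sets of size $k$,
- the sets of size $k+1$ whose rank is not $k-1$.

This family is $Q_2$-free, since the union of two dependent one-element extensions of an independent $(k-1)$-set has rank $k-1$. Tompkins takes $M$ to be given by random vectors in $\mathbb F_q^k$, and finds that $q=4$ is the best prime power. One might hope to do better with other sets of vectors, or with matroids that are not representable. Our second result rules this out.

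**Theorem 2.** *The maximum of $|\mathcal F(M)|$ over all matroids $M$ on $[n]$ is $(2+\lambda)N+o(N)$.*

We do not determine the asymptotics of $ex(n,Q_2)$ or $ex^*(n,Q_2)$. Theorem 1 leaves a gap, and Theorem 2 closes it only for the families $\mathcal F(M)$.

Sections 2 and 3 contain the proofs of the theorems. Three technical lemmas are deferred to Section 4.

## 2 Proof of Theorem 1

**Sketch of the proof.** A full chain may contain many members of $\mathcal F$, but it enters the up-set generated by $\mathcal F$ only once, and it leaves the down-set generated by $\mathcal F$ only once. We place a charge at the sets where this happens. If $A$ is contained in two neighboring members $B$ and $B'$, then $B\cup B'$ lies outside the down-set. This limits the number of members that compete for the charge of any one set. We move charge between neighboring sets until every member has received essentially its own weight.

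We now give the details. The first lemma follows from the Chernoff bound, as in [1].

**Lemma 1.** *The number of subsets of $[n]$ whose size differs from $n/2$ by more than $n^{2/3}$ is $o(N)$.*

We may therefore assume that all members of $\mathcal F$ have size within $n^{2/3}$ of $n/2$, and that $n$ is large. Let $w(T)=\binom n{|T|}^{-1}$ be the probability that a random full chain passes through $T$. As in Lubell's argument [16],
$$|\mathcal F|\le N\sum_{B\in\mathcal F}w(B).\tag{1}$$

Let $\mathcal U$ be the family of sets that contain a member of $\mathcal F$, and $\mathcal D$ the family of sets contained in a member of $\mathcal F$. Put $\mathcal H=\mathcal U\cap\mathcal D$. The *lower neighbors* of $T$ are the sets $T-i$ with $i\in T$, and its *upper neighbors* are the sets $T+j$ with $j\notin T$.

For $T\in\mathcal H$, let $U(T)$ be the number of lower neighbors outside $\mathcal U$, and $V(T)$ the number of upper neighbors outside $\mathcal D$. With $m=n/2+n^{2/3}+1$, set
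$$u(T)=\frac{U(T)+1}m,\qquad v(T)=\frac{V(T)+1}m .$$
Both numbers lie in $(0,1]$. Taking complements interchanges their roles, so each statement below has a dual.

**Lemma 2.** $\displaystyle\sum_{T\in\mathcal H}w(T)\big(u(T)+v(T)\big)\le2+o(1)$.

**Proof of Lemma 2.** The probability that $T$ is the first set of a random full chain to lie in $\mathcal U$ is $w(T)U(T)/|T|$. These events are disjoint and $|T|\le m$, so $\sum w(T)U(T)/m\le1$. Dually, $\sum w(T)V(T)/m\le1$. Finally, $\mathcal H$ meets at most $2n^{2/3}+1$ layers, so $\sum w(T)/m=o(1)$. $\Box$

The next lemma and its dual are the only places where the forbidden poset is used.

**Lemma 3.** *Let $B\in\mathcal F$, and let $T\in\mathcal U$ be a lower neighbor of $B$. Let $Z$ be the number of lower neighbors of $B$ in $\mathcal U\setminus\mathcal F$. Then $T\in\mathcal H$, and*

1. *$T$ has at most $V(B)+1$ upper neighbors in $\mathcal F$;*
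2. *$U(T)\ge U(B)$;*
3. *if $T\in\mathcal F$, then $U(T)\ge|T|-Z$.*

**Proof of Lemma 3.** Since $T\subset B$, we have $T\in\mathcal H$. Suppose that $T+j\in\mathcal F$ and $T+j\ne B$. The sets $B$ and $T+j$ are incomparable and contain a common member of $\mathcal F$. Hence their union $B+j$ is not in $\mathcal D$. This proves part 1.

If $B-i\notin\mathcal U$, then $i\in T$ and $T-i\notin\mathcal U$. This proves part 2.

Now let $T\in\mathcal F$ and $i\in T$. If $B-i\in\mathcal F$, then $T$ and $B-i$ are incomparable members below $B$, so their intersection $T-i$ is not in $\mathcal U$. Therefore $T-i\in\mathcal U$ is possible only when $B-i\in\mathcal U\setminus\mathcal F$. This proves part 3. $\Box$

Put
$$\varepsilon=\frac1{\sqrt3}-\frac12=0.07735\ldots,\qquad \kappa=1+\varepsilon,$$
and define
$$g(t)=\begin{cases}0,&t<0.53,\\ \varepsilon,&t\ge0.53,\end{cases}\qquad\quad h(t)=\min\{t/2,\ \varepsilon(1-t)\}.$$
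Note that $g(t)\le\kappa t$. The following inequality is proved in Section 4.

**Lemma 4.** *For all $0<u,v\le1$,*
$$\kappa(u+v)-g(u)-g(v)+\frac{h(u)}v+\frac{h(v)}u\ge1.$$

Give each $T\in\mathcal H$ the initial charge $\kappa w(T)(u(T)+v(T))$. Let
$$r(T)=\begin{cases}\kappa u(T),&T\notin\mathcal F,\\ g(u(T)),&T\in\mathcal F.\end{cases}$$
The set $T$ sends the amount $w(T)r(T)/(V(B)+1)$ to each upper neighbor $B\in\mathcal F$. By Lemma 3(1), it sends at most $w(T)r(T)$ upward in total. At the same time, it sends charge to its lower neighbors in $\mathcal F$ by the dual rule. In particular, every set in $\mathcal H\setminus\mathcal F$ ends with nonnegative charge.

Fix $B\in\mathcal F$, and write $u=u(B)$ and $v=v(B)$. Choose $\delta=O(n^{-1/3})$, independent of $B$, such that $|B|,\,n-|B|\ge(1-\delta)m$ and $w(T)\ge(1-\delta)w(B)$ for every neighbor $T$ of $B$. We claim that the final charge of $B$ is at least
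$$(1-2\sqrt\delta)\,w(B).\tag{2}$$

Of its initial charge, $B$ keeps at least $w(B)\big(\kappa(u+v)-g(u)-g(v)\big)$. If $u$ or $v$ exceeds $1-\sqrt\delta$, this already gives (2), because $\kappa-\varepsilon=1$. So assume that $u,v\le1-\sqrt\delta$.

The charge that $B$ receives from below is at least $(1-\delta)w(B)I/v$, where
$$I=\frac1m\sum_T r(T)$$
and the sum is over the lower neighbors of $B$ in $\mathcal U$. There are $|B|-U(B)\ge(1-u-\delta)m$ of them. Let $Z$ be as in Lemma 3.

If $Z\ge0.465m$, then Lemma 3(2) gives $I\ge0.465\kappa u\ge u/2$.

If $Z<0.465m$, then by Lemma 3(3) every lower neighbor $T\in\mathcal F$ has $u(T)\ge(|B|-Z)/m\ge0.53$, and so $r(T)=\varepsilon$. Hence
$$I\ge(1-u-\delta)\min\{\varepsilon,\kappa u\}.$$
When $\kappa u<\varepsilon$ we have $u<0.08$, and again $I\ge u/2$. Otherwise $I\ge(1-\sqrt\delta)\varepsilon(1-u)$.

In all cases $I\ge(1-\sqrt\delta)h(u)$. So $B$ receives at least $(1-2\sqrt\delta)w(B)h(u)/v$ from below and, dually, at least $(1-2\sqrt\delta)w(B)h(v)/u$ from above. Lemma 4 now gives (2).

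The total charge has not changed, so Lemma 2 yields
$$(1-2\sqrt\delta)\sum_{B\in\mathcal F}w(B)\le2\kappa+o(1)=1+\frac2{\sqrt3}+o(1).$$
Together with (1), this proves the upper bound. The lower bound is that of [20]. $\Box$

## 3 Proof of Theorem 2

The lower bound is again Tompkins's construction. For the upper bound, let $M$ have rank $k$. By Lemma 1, we may assume that $|k-n/2|\le n^{2/3}$. Let

- $\alpha$ be the proportion of $(k-1)$-sets that are independent,
- $\beta$ be the proportion of $k$-sets that are bases,
- $\gamma$ be the proportion of $(k+1)$-sets that have rank $k-1$.

Then $|\mathcal F(M)|\le(2+\alpha-\beta-\gamma)N$. It suffices to show that
$$\alpha-\beta-\gamma\le\lambda+o(1).\tag{3}$$
All error terms below are uniform in $M$.

Take a random ordering of $[n]$. Its *greedy basis* $S$ consists of the elements not spanned by their predecessors. List $S$ from last to first as $i_1,i_2,\ldots$, and list $[n]\setminus S$ from first to last as $j_1,j_2,\ldots$. Let $\nu_r$ be the number of elements outside $S$ that precede $i_r$. The partition $\nu=(\nu_1,\nu_2,\ldots)$ is the *shape* of the ordering. For vectors, this is the classical partition attached to an echelon form; see Knuth [12]. Let $p_\nu$ be the probability of the shape $\nu$, and let $|\nu|=\sum_r\nu_r$.

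The element $i_r$ has position $k-r+1+\nu_r$. The rank of an initial segment is the number of elements of $S$ in it. Therefore
$$\alpha=\Pr(\nu_2=0),\qquad\beta=\Pr(\nu_1=0),\qquad\gamma=\Pr(\nu_1\ge2,\ \nu_2\le2).$$
It follows that
$$\lambda-(\alpha-\beta-\gamma)=\sum_\nu c_\nu p_\nu,\qquad
c_\nu=\begin{cases}\lambda-1,&\nu=(1),\\ \lambda+1,&\nu_1\ge2\text{ and }1\le\nu_2\le2,\\ \lambda,&\text{otherwise.}\end{cases}\tag{4}$$
Only one coefficient is negative.

For each basis $S$, define an auxiliary bipartite graph $G_S$ with parts $S$ and $[n]\setminus S$. Join $i$ to $j$ if $S-i+j$ is *not* a basis. Let $F_\nu$ be the bipartite graph whose vertices are the rows and columns of the Ferrers diagram of $\nu$, and whose edges are its cells.

Choose a basis $S$ uniformly at random. Map the rows into $S$ and the columns into $[n]\setminus S$, independently and uniformly. Let $\tau_\nu$ be the probability that every edge of $F_\nu$ goes to an edge of $G_S$.

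**Lemma 5.** *For each fixed $\nu$, we have $p_\nu=\beta\tau_\nu+o(1)$.*

**Proof of Lemma 5.** A basis $S$ is greedy exactly when each $j\notin S$ is spanned by the elements of $S$ that precede it. Equivalently, no $i\in S$ that comes after $j$ lies in the fundamental circuit of $j$. This says that all such pairs $ij$ are edges of $G_S$.

Fix $S$ and $\nu$. There are $k!(n-k)!$ orderings in which $S$ and its complement are interleaved according to $\nu$. The proportion of them for which $S$ is greedy is the probability that a random injective placement of $F_\nu$ preserves its edges. This differs from the probability for an unrestricted placement by $O_\nu(1/n)$. Now sum over the $\beta\binom nk$ bases. $\Box$

For $i,i'\in S$, let $x_i$ be the proportion of $[n]\setminus S$ adjacent to $i$, and $x_{ii'}$ the proportion adjacent to both $i$ and $i'$. Define $y_j$ and $y_{jj'}$ for $j,j'\notin S$ in the same way. Expectations are over a uniform basis and independent uniform vertices. Put $\theta=1/4$ and
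$$d=\tau_{(1)}-\theta,$$
$$\sigma_1=\mathbb E(x_i-\theta)^2+\mathbb E(y_j-\theta)^2,\qquad
\sigma_2=\mathbb E(x_{ii'}-\theta^2)^2+\mathbb E(y_{jj'}-\theta^2)^2.$$
We compare $\tau_\nu$ with the tangent to $t^{|\nu|}$ at $t=\theta$, by setting
$$e_\nu=\tau_\nu-\theta^{|\nu|}-|\nu|\theta^{|\nu|-1}d.$$
Note that $e_{(1)}=0$. The next two lemmas are proved in Section 4.

**Lemma 6.** *We have $e_\nu\ge0$ for every $\nu$. Moreover, there is an absolute constant $L_0$ such that*
$$\sum_{|\nu|\le L_0}c_\nu e_\nu\ge0.75\,\sigma_1+0.57\,\sigma_2.$$

**Lemma 7.** $d\ge-62.5\,\sigma_1-50\,\sigma_2-o(1)$.

Let $\psi(t)=\sum_\nu c_\nu t^{|\nu|}$ for $|t|<1$. We count separately all partitions, the nonempty partitions with one row, and the partitions with $\nu_1\ge2\ge\nu_2$. This gives
$$\psi(t)=\lambda\prod_{i\ge1}\frac1{1-t^i}-R(t),\qquad R(t)=\frac t{1-t}-\frac{t^2}{(1-t)^2(1-t^2)}.$$
Here $R(\theta)=29/135$ and $R'(\theta)=304/675$. Hence $\psi(\theta)=0$ and
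$$\psi'(\theta)=\frac{29}{135}\sum_{i\ge1}\frac{4i}{4^i-1}-\frac{304}{675}.$$
The last sum lies between $2.1476$ and $2.1477$, so $0<\psi'(\theta)<0.011$.

Fix $\eta>0$. Since $|d|\le1$, we can choose $L\ge L_0$, depending only on $\eta$, such that
$$\sum_{|\nu|\le L}c_\nu\tau_\nu\ge-\eta+\psi'(\theta)d+\sum_{|\nu|\le L}c_\nu e_\nu.$$
Every term $c_\nu e_\nu$ is nonnegative. By Lemmas 6 and 7, the right side is at least
$$-\eta+(0.75-0.6875)\sigma_1+(0.57-0.55)\sigma_2-o(1)\ge-\eta-o(1).$$
The terms of (4) with $|\nu|>L$ are nonnegative. Lemma 5 therefore gives $\alpha-\beta-\gamma\le\lambda+\eta+o(1)$. Since $\eta$ was arbitrary, (3) follows. $\Box$

## 4 Proofs of Lemmas

### 4.1 Proof of Lemma 4

Let $\Phi$ be the left side of the inequality. Assume that $u\le v$, and put $q=1-v$. We use the identities $\kappa\varepsilon=1/12$ and $1+2\varepsilon=2/\sqrt3$. If $v\ge0.53$, then $q\le0.47$ and $\kappa v-g(v)=1-\kappa q$.

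*Case 1: $h(v)=v/2$.* Then $h(u)=u/2$ as well, and $\Phi\ge\frac12(u/v+v/u)\ge1$.

*Case 2: $h(u)=u/2$ and $h(v)=\varepsilon q$.* Here $u\le2\varepsilon$, so $g(u)=0$. By the AM–GM inequality,
$$\kappa u+\frac u{2v}+\frac{\varepsilon q}u\ge\sqrt{q\rho},\qquad\text{where }\rho=\frac13+\frac{2\varepsilon}v.$$
Thus $\Phi\ge\kappa v-g(v)+\sqrt{q\rho}$.

We have $v+\rho\ge\frac13+2\sqrt{2\varepsilon}>1$, so $\rho>q$. If $v<0.53$, this gives $\Phi\ge\kappa v+q\ge1$.

If $v\ge0.53$, we use $1/v\ge1+q$ to get
$$\rho-\kappa^2q\ge\frac13+2\varepsilon-(1+\varepsilon^2)q\ge0.488-0.473>0.$$
Hence $\Phi\ge1-\kappa q+\kappa q=1$.

*Case 3: $h(u)=\varepsilon(1-u)$ and $h(v)=\varepsilon q$.* Suppose first that $u\ge q$. If $g(u)=0$, then $\Phi\ge\kappa-\varepsilon=1$. If $g(u)=\varepsilon$, then $u\ge0.53$ and
$$\Phi\ge\kappa(u+v)-2\varepsilon+\frac{\varepsilon q}u=1+(u-q)\Big(\kappa-\frac\varepsilon u\Big)\ge1.$$

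Suppose now that $u<q$. Then $s=u+v<1$ and $g(u)=0$. We have
$$\frac{1-u}v+\frac{1-v}u=(1-s)\Big(\frac1u+\frac1v\Big)+2\ge\frac4s-2.$$
If $v<0.53$, it follows that
$$\Phi\ge\kappa s+\frac{4\varepsilon}s-2\varepsilon\ge4\sqrt{\kappa\varepsilon}-2\varepsilon=1.$$
If $v\ge0.53$, then
$$\Phi=1-\kappa q+\frac\varepsilon v+\Big(\kappa-\frac\varepsilon v\Big)u+\frac{\varepsilon q}u.$$
Since $qv\le1/4$, we have $\varepsilon/v\ge4\varepsilon q\ge0.3q$. Since $\kappa-\varepsilon/v\ge0.93$ and $q\le0.47$, the last two terms add up to at least $2\sqrt{0.93\,\varepsilon q}\ge0.78q$. As $\kappa<1.08$, we conclude that $\Phi\ge1$. $\Box$

### 4.2 Proof of Lemma 6

The first assertion follows from Sidorenko's inequality for $F_\nu$. This is a case of a theorem of Conlon, Fox and Sudakov [7]. We include a short proof by the logarithmic method of Li and Szegedy [14].

We may assume that $\nu$ is nonempty. Let its column lengths be $r_1\ge r_2\ge\cdots$. Fix $S$, let $p$ be the edge density of $G_S$, and let $t$ be the probability defining $\tau_\nu$, conditional on $S$. We show that $t\ge p^{|\nu|}$, assuming as we may that $p>0$.

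Choose an edge $i_1j$ uniformly, and then choose $i_2,\ldots,i_{r_1}$ independently and uniformly among the neighbors of $j$. Write $\mathbb E'$ for expectation in this experiment. Let $X_r$ be the proportion of common neighbors of $i_1,\ldots,i_r$. Then
$$t=p\,\mathbb E'\Big[y_j^{r_1-1}\prod_{s\ge2}X_{r_s}\Big],\qquad
\mathbb E'\frac1{y_j}\le\frac1p,\qquad
\mathbb E'\frac{y_j^{r-1}}{X_r}\le\frac1p.$$
All three statements hold because $(j,i_1,\ldots,i_r)$ has density $1/(p\,y_j^{r-1})$ on stars, relative to the uniform distribution on all tuples.

Jensen's inequality gives $\mathbb E'\ln y_j\ge\ln p$, and then $\mathbb E'\ln X_r\ge r\ln p$. A further application gives $t\ge p^{|\nu|}$. Bounding $p^{|\nu|}$ below by its tangent at $\theta$ and averaging over $S$, we obtain $e_\nu\ge0$.

For the second assertion, we improve this bound for three kinds of shapes.

*Rows and columns.* For $a\ge2$, write
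$$x^a-\theta^a-a\theta^{a-1}(x-\theta)=(x-\theta)^2f_a(x).$$
The polynomial $f_a$ has nonnegative coefficients, and $\sum_{a\ge2}f_a(x)=\frac{16}{9(1-x)}$. For the row $\nu=(a)$ we have $c_\nu=\lambda$ and $e_\nu=\mathbb E[(x_i-\theta)^2f_a(x_i)]$. Columns give the same expression with $y_j$ in place of $x_i$.

*Hooks.* Let $\nu=(a+1,1^b)$ with $a,b\ge1$, so that $c_\nu=1+\lambda$. On each edge $ij$,
$$x_i^ay_j^b\ge\theta^{a+b}\big(1+a\ln(4x_i)+b\ln(4y_j)\big).$$
The standard inequality $t\ln t\ge t-1+\frac{3(t-1)^2}{2(t+2)}$, valid for $t\ge0$, gives
$$x\ln(4x)\ge x-\theta+\frac{3(x-\theta)^2}{1+2x}.$$
Summing over the edges and averaging over $S$, we obtain
$$e_\nu\ge\theta^{a+b}\left(a\,\mathbb E\frac{3(x_i-\theta)^2}{1+2x_i}+b\,\mathbb E\frac{3(y_j-\theta)^2}{1+2y_j}\right).$$

Thus the rows, columns and hooks with at most $L$ cells contribute at least
$$\mathbb E\big[(x_i-\theta)^2K_L(x_i)\big]+\mathbb E\big[(y_j-\theta)^2K_L(y_j)\big]$$
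to $\sum c_\nu e_\nu$, where $K_L$ is continuous on $[0,1]$. Since $\sum_{a,b\ge1}a\theta^{a+b}=4/27$, the functions $K_L$ increase to
$$\frac{16\lambda}{9(1-x)}+\frac{4(1+\lambda)}{9(1+2x)},$$
which is understood to be infinite at $x=1$. By the AM–GM inequality and $(1-x)(1+2x)\le9/8$, this limit is at least $2\sqrt{512\lambda(1+\lambda)/729}>0.69$. By compactness, there is an $L_0\ge4$ such that $K_{L_0}\ge0.68$ on $[0,1]$. So these shapes contribute at least $0.68\sigma_1$.

*The square.* For $\nu=(2,2)$ we have $c_\nu=1+\lambda$ and $\tau_\nu=\mathbb E\,x_{ii'}^2$. Double counting gives
$$\mathbb E\,x_{ii'}=\mathbb E\,y_j^2=\theta^2+2\theta d+\mathbb E(y_j-\theta)^2.\tag{5}$$
Hence $e_\nu=\mathbb E(x_{ii'}-\theta^2)^2+\frac18\mathbb E(y_j-\theta)^2$. Averaging this with its transpose, we get $e_\nu=\sigma_2/2+\sigma_1/16$. The square therefore contributes at least $0.07\sigma_1+0.57\sigma_2$.

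Adding the contributions proves the lemma. $\Box$

### 4.3 Proof of Lemma 7

The lemma rests on the fact that a matroid of rank two has a whole number of parallel classes. Let $w_1,w_2,\ldots$ be finitely many nonnegative numbers with sum $1$. We first show that
$$\sum_aw_a(5w_a-1)(6w_a-1)\ge0.\tag{6}$$

We use the smoothing argument of Bollobás [4]. Among the minimizers of the left side, take one with the fewest nonzero entries. If two entries vary with their sum fixed, the left side is an affine function of their product. If the two entries were positive and unequal, this function would have to be constant, and we could make one of them zero. So the nonzero entries are all equal to $1/r$ for some integer $r$. The minimum is then $(5-r)(6-r)/r^2\ge0$.

Put $\xi_a=5w_a-1$. We next deduce that
$$\sum_aw_a(1-w_a)\Big(\xi_a+\frac{20}3\xi_a^2\Big)\ge0.\tag{7}$$
If every $w_a$ is at most $1/4$, each term is at least
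$$w_a\big((1-w_a)\xi_a+5\xi_a^2\big)=4w_a(5w_a-1)(6w_a-1),$$
and (6) applies. Suppose instead that $w_1>1/4$. Then the first term is at least $(1-w_1)/16$. Since $\xi+\frac{20}3\xi^2\ge-\frac3{80}$ for all $\xi$, the remaining terms add up to at least $-\frac3{80}(1-w_1)$. This proves (7).

Now choose a random basis $S$ and distinct random elements $i,i'\in S$. Requiring them to be distinct changes our expectations by $o(1)$. Condition on $A=S-i-i'$. The contraction $M/A$ has rank two and $n-k+2$ elements. Let $\ell<1$ be its proportion of loops, and let $(1-\ell)w_a$ be the proportions of its parallel classes.

The pair $(i,i')$ is uniform among the ordered pairs of nonloops from different classes. So $i'$ lies in class $a$ with probability proportional to $w_a(1-w_a)$. An element $j$ is adjacent to $i$ in $G_S$ exactly when it is a loop of $M/A$ or is parallel to $i'$. Thus, if $i'$ lies in class $a$, then up to errors $O(1/n)$,
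$$x_i=\ell+(1-\ell)w_a,\qquad x_{ii'}=\ell.$$
With the same accuracy, the random variable
$$\xi=5(x_i-\theta)-4(x_{ii'}-\theta^2)=5x_i-4x_{ii'}-1$$
equals $(1-\ell)\xi_a$. We claim that
$$\mathbb E\big[\xi+375(x_i-\theta)^2+300(x_{ii'}-\theta^2)^2\ \big|\ A\big]\ge-o(1).\tag{8}$$

If $\ell\le1/5$, then (7) gives $\mathbb E[\xi+\frac{25}3\xi^2\mid A]\ge-o(1)$. Inequality (8) follows from $(5s-4t)^2\le45s^2+36t^2$. If $\ell>1/5$, then $\xi\ge-1-o(1)$ and $300(\ell-\theta^2)^2>1$, so (8) holds again.

By (5), $\mathbb E\,\xi\le3d+o(1)$. Averaging (8) over $A$ therefore gives
$$3d+375\,\mathbb E(x_i-\theta)^2+300\,\mathbb E(x_{ii'}-\theta^2)^2\ge-o(1).$$
Passing to the dual matroid interchanges the two parts of every graph $G_S$. So the same inequality holds with $y$ in place of $x$. Adding the two inequalities and dividing by $6$ proves the lemma. $\Box$

## 5 Conclusions

The proof of Theorem 1 uses only diamonds whose two middle sets have the same size and differ by a single exchange. The bound therefore holds whenever these diamonds are forbidden. The charging rule cannot give a smaller constant, since Lemma 4 is tight at $u=v=2-\sqrt3$. For comparison, a typical middle set of a three-element chain in Tompkins's family has $u$ and $v$ close to $1/4$.

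Theorem 2 depends on the integrality in Lemma 7. Since $\psi'(1/4)>0$, the function $\psi$ is negative just below $1/4$. Sidorenko's inequality alone would thus allow a slightly larger constant, as if there were a field with a little more than four elements.

We expect that $ex(n,Q_2)$ and $ex^*(n,Q_2)$ both equal $(2+\lambda)N+o(N)$. Proving this by our approach would require a version of Section 3 for families that satisfy the basis exchange property only approximately. It would also require control of the sets far from the bases, which can be chosen in more than one way.

## References

1. M. Axenovich, J. Manske and R. Martin, $Q_2$-free families in the Boolean lattice, *Order* 29 (2012).
2. J. Balogh, P. Hu, B. Lidický and H. Liu, Upper bounds on the size of 4- and 6-cycle-free subgraphs of the hypercube, *European J. Combin.* 35 (2014).
3. E. Boehnlein and T. Jiang, Set families with a forbidden induced subposet, *Combin. Probab. Comput.* 21 (2012).
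4. B. Bollobás, On complete subgraphs of different orders, *Math. Proc. Cambridge Philos. Soc.* 79 (1976).
5. B. Bukh, Set families with a forbidden subposet, *Electron. J. Combin.* 16 (2009).
6. T. Carroll and G. O. H. Katona, Bounds on maximal families of sets not containing three sets with $A\cap B\subset C$, $A\not\subset B$, *Order* 25 (2008).
7. D. Conlon, J. Fox and B. Sudakov, An approximate version of Sidorenko's conjecture, *Geom. Funct. Anal.* 20 (2010).
8. D. Ellis, M.-R. Ivan and I. Leader, Turán densities for daisies and hypercubes, *Bull. London Math. Soc.* 56 (2024).
9. P. Erdős, On a lemma of Littlewood and Offord, *Bull. Amer. Math. Soc.* 51 (1945).
10. J. R. Griggs, W.-T. Li and L. Lu, Diamond-free families, *J. Combin. Theory Ser. A* 119 (2012).
11. D. Grósz, A. Methuku and C. Tompkins, An upper bound on the size of diamond-free families of sets, *J. Combin. Theory Ser. A* 156 (2018).
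12. D. E. Knuth, Subspaces, subsets, and partitions, *J. Combin. Theory Ser. A* 10 (1971).
13. L. Kramer, R. R. Martin and M. Young, On diamond-free subposets of the Boolean lattice, *J. Combin. Theory Ser. A* 120 (2013).
14. J. L. X. Li and B. Szegedy, On the logarithmic calculus and Sidorenko's conjecture, arXiv:1107.1153.
15. L. Lu and K. G. Milans, Set families with forbidden subposets, *J. Combin. Theory Ser. A* 136 (2015).
16. D. Lubell, A short proof of Sperner's lemma, *J. Combin. Theory* 1 (1966).
17. J. Manske and J. Shen, Three layer $Q_2$-free families in the Boolean lattice, *Order* 30 (2013).
18. A. Methuku and D. Pálvölgyi, Forbidden hypermatrices imply general bounds on induced forbidden subposet problems, *Combin. Probab. Comput.* 26 (2017).
19. E. Sperner, Ein Satz über Untermengen einer endlichen Menge, *Math. Z.* 27 (1928).
20. C. Tompkins, An improved lower bound for diamond-free families, arXiv:2607.09497 (2026).
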